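\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\cEin}{\mathbf{Ein}}
\newcommand{\cein}{\mathbf{ein}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\la}{\lambda}

\newtheorem{proposition}{Proposition}[section]
\newtheorem*{thm-a}{Theorem A}
\newtheorem*{thm-b}{Theorem B}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{On non-abelian group actions and the positivity of modified Einstein tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected manifold with an effective action of a non-abelian compact connected Lie group. Labbi showed that for each $k<2$ some metric on $M$ has $\Scal\,g-k\,\Ric>0$, that is, $\cEin(M)\geq 2$ and $\cein(M)=-\infty$. The case $k=0$ is the Lawson--Yau theorem. We give a short proof of the whole statement from O'Neill's formula. After a Cheeger deformation by $SU(2)$ or $SO(3)$, the plane spanned by the two longest principal directions of an orbit has curvature bounded below by a constant that does not depend on the orbit. Consequently no estimate near the fixed points or the other singular orbits is needed.
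\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Manifolds and actions are smooth, and manifolds have no boundary. For a Riemannian $n$-manifold $(M,g)$ we write $K$, $\Ric$ and $\Scal$ for the sectional, Ricci and scalar curvatures. The \emph{modified Einstein tensors} of Labbi \cite{Labbi} are
\[\Ein_k=\Scal\,g-k\,\Ric,\qquad k<n.\]
Since $\Ein_k$ has trace $(n-k)\Scal$, it can be positive definite only where $\Scal>0$.

\subsection{The invariants $\cEin$ and $\cein$}
Suppose that $M$ is compact, and consider those $k$ for which some metric on $M$ has $\Ein_k>0$ everywhere. The supremum of such $k$ in $(0,n)$ is denoted by $\cEin(M)$, and the infimum of such $k$ in $(-\infty,0)$ by $\cein(M)$. Both are set equal to zero when $M$ has no metric of positive scalar curvature.

\subsection{Statement of the results}
Let $H$ be $SU(2)$ or $SO(3)$. Identify its Lie algebra with $(\mathbb R^3,\times)$, and let $Q$ be the bi-invariant metric given by the Euclidean scalar product. It has constant curvature $1/4$. If $H$ acts isometrically on $(M,g)$, then the diagonal action $h(p,x)=(hp,hx)$ on $M\times H$ is free and isometric, and its orbits are the fibers of $\pi(p,x)=x^{-1}p$. The \emph{Cheeger metric} \cite{Cheeger} is the metric $\bar g$ for which
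\[\pi:(M\times H,\,g+Q)\longrightarrow (M,\bar g)\]
is a Riemannian submersion. We denote its sectional curvature by $\bar K$.

\begin{thm-a}
Let $H$ act isometrically and non-trivially on a connected Riemannian manifold $(M,g)$ with $K\geq-\delta$, where $\delta\geq0$. Then
\begin{enumerate}
\item every tangent plane has $\bar K\geq-\delta$;
\item at every point, some tangent plane has $\bar K\geq\frac14-\delta$.
\end{enumerate}
\end{thm-a}

Part (1) is classical. Part (2) is the contribution of this note, and it gives a quick proof of our main target, Theorem B of \cite{Labbi}.

\begin{thm-b}[Labbi]
Let $G$ be a non-abelian compact connected Lie group acting effectively on a compact connected manifold $M$. Then
\[\cEin(M)\geq2\quad\text{and}\quad\cein(M)=-\infty.\]
\end{thm-b}

This is the first result announced in the abstract of \cite{Labbi}. We use none of the results of that paper, and we do not revisit its theorems on surgery and bordism.

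Lawson and Yau \cite{LY} obtained positive scalar curvature under the same hypothesis. The proof in \cite{Labbi} follows theirs. It treats free actions first and then appeals to a long computation, referring to \cite{Labbi-groups} for the estimates near the fixed points. The simplest earlier proof of the Lawson--Yau theorem that we know is due to Cavenaghi, e Silva and Speran\c ca \cite{CSS}; see also \cite{Oppliger}. They use Cheeger metrics, as we do. They separate the regular orbits from the singular ones, and prove that the O'Neill term blows up at the latter by studying action fields along geodesics that leave a singular orbit. Here one explicit inequality holds on all non-trivial orbits at once, and continuity takes care of the fixed points.

The curvature formulas we need are special cases of those of M\"uter, presented by Ziller in \cite{Ziller}. We derive them again in a few lines. It is also observed in \cite{Ziller} that, for $SU(2)$ and $SO(3)$, a plane with two-dimensional projection to an orbit becomes positively curved after a sufficiently long Cheeger deformation. What we add is a choice of plane for which the bound is uniform.

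\subsection{Plan of the paper}
Section 2 contains two elementary curvature inequalities, and Section 3 the proofs of Theorems A and B. The remarks of Section 4 are not needed for these proofs.

\section{Two curvature inequalities}

\subsection{Sectional curvature and the positivity of $\Ein_k$}

\begin{proposition}\label{algebra}
Suppose that at a point of a Riemannian $n$-manifold all planes have $K\geq-\delta$ and some plane has $K\geq\frac14-\delta$. Then for $k\leq2$ and every unit vector $u$ at that point,
\[\Ein_k(u,u)\geq\tfrac14\min\{2,\,2-k\}-(n-1)(n-k)\delta.\]
\end{proposition}

\begin{proof}
Put $s=\Scal+n(n-1)\delta$ and $r=\Ric(u,u)+(n-1)\delta$. For any orthonormal basis $(u_i)$, the number $s/2$ is the sum of the non-negative numbers $K(u_i,u_j)+\delta$ with $i<j$. A basis adapted to the given plane shows that $s\geq\frac12$. A basis with $u_1=u$ shows that $0\leq r\leq s/2$. Hence $s-kr\geq\frac14\min\{2,2-k\}$. Finally, $\Ein_k(u,u)=s-kr-(n-1)(n-k)\delta$.
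\end{proof}

\subsection{Riemannian submersions and Killing fields}
Write $R(X,Y)=K(X,Y)\,|X\wedge Y|^2$. For a Riemannian submersion $\pi:N\to M$ and horizontal vectors $X,Y$ at a point, O'Neill's formula \cite{ONeill} reads
\begin{equation}\label{oneill}
R^M(\pi_*X,\pi_*Y)=R^N(X,Y)+\tfrac34\,\bigl|[\tilde X,\tilde Y]^{\rm v}\bigr|^2.
\end{equation}
Here $\tilde X,\tilde Y$ are horizontal extensions of $X,Y$, and ${\rm v}$ denotes the vertical part.

\begin{proposition}\label{killing}
Let $X,Y,V$ be Killing fields on $N$, with $V$ vertical everywhere. At a point where $X$ and $Y$ are horizontal and $V\neq0$, we have
\[R^M(\pi_*X,\pi_*Y)\geq R^N(X,Y)+\frac{3\,\omega^2}{4|V|^2},\]
where $\omega=\langle[X,Y],V\rangle-\langle[Y,V],X\rangle-\langle[V,X],Y\rangle$.
\end{proposition}

\begin{proof}
Let $\theta=\langle V,\cdot\rangle$. We evaluate
\[d\theta(X,Y)=X\langle V,Y\rangle-Y\langle V,X\rangle-\langle V,[X,Y]\rangle\]
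in two ways. Since $X$ is Killing, $X\langle V,Y\rangle=\langle[X,V],Y\rangle+\langle V,[X,Y]\rangle$, and likewise for $Y$. This gives $d\theta(X,Y)=\omega$. Since $d\theta$ is a tensor, we may instead use horizontal extensions of the values of $X,Y$ at the point, which gives $d\theta(X,Y)=-\langle V,[\tilde X,\tilde Y]\rangle$. Now apply the Cauchy--Schwarz inequality in \eqref{oneill}.
\end{proof}

\section{Proof of the theorems}

\subsection{The curvature of the Cheeger metric, proof of Theorem A}\label{proofA}
The product $N=M\times H$ has sectional curvature at least $-\delta$, so part (1) follows from \eqref{oneill}.

For part (2), note that the fixed set of $H$ has empty interior. Indeed, an isometry of a connected manifold that is the identity on an open set is the identity. The largest sectional curvature at $p$ is a continuous function of $p$, so it suffices to consider a point $p$ that is not fixed.

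For a positively oriented orthonormal basis $e_1,e_2,e_3$ of the Lie algebra, let $E_i$ and $F_i$ be the Killing fields on $N$ generated by the left action of $\exp(-te_i)$ on $M$ and on $H$ respectively. The $E_i$ commute with the $F_j$, and
\[[E_1,E_2]=E_3,\qquad [F_1,F_2]=F_3\qquad\text{(and cyclically)}.\]
The $F_i$ are orthonormal, and the fields $E_i+F_i$ span the vertical spaces of $\pi$. By the spectral theorem we can choose the basis so that, at the point $(p,1)$,
\[\langle E_i,E_j\rangle=0\ \ (i\neq j),\qquad |E_i|^2=\la_i,\qquad \la_1\geq\la_2\geq\la_3\geq0.\]
We have $\la_2>0$. Otherwise $E_2$ and $E_3$ would vanish at $p$, hence so would their bracket $E_1$, and $p$ would be fixed.

Regarding the $\la_i$ as constants, consider the Killing fields
\[X=E_1-\la_1F_1,\qquad Y=E_2-\la_2F_2,\qquad V=E_3+F_3.\]
At $(p,1)$ the vectors $X$ and $Y$ are orthogonal to each other and to every $E_i+F_i$, so they are horizontal. Moreover
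\[|X|^2=\la_1(1+\la_1),\qquad |Y|^2=\la_2(1+\la_2),\qquad |V|^2=1+\la_3,\]
and, because $N$ is a product,
\[R^N(X,Y)\geq-\delta\la_1\la_2+\tfrac14\la_1^2\la_2^2\geq-\delta|X|^2|Y|^2+\tfrac14\la_1^2\la_2^2.\]
The brackets are $[X,Y]=E_3+\la_1\la_2F_3$, $[Y,V]=E_1-\la_2F_1$ and $[V,X]=E_2-\la_1F_2$. Therefore
\begin{equation}\label{omega}
\omega=(\la_3+\la_1\la_2)-(\la_1+\la_1\la_2)-(\la_2+\la_1\la_2)=-\la_1(1+\la_2)-(\la_2-\la_3).
\end{equation}
Since $\la_3\leq\la_2$, we get $\omega^2/|V|^2\geq\la_1^2(1+\la_2)$. Proposition \ref{killing}, divided by $|X|^2|Y|^2$, now yields
\begin{equation}\label{key}
\bar K(\pi_*X,\pi_*Y)+\delta\;\geq\;
\frac{\la_1^2\la_2^2+3\la_1^2(1+\la_2)}{4\la_1(1+\la_1)\la_2(1+\la_2)}
\;=\;\frac14\cdot\frac{\la_1/(1+\la_1)}{\la_2/(1+\la_2)}\cdot\frac{\la_2^2+3\la_2+3}{\la_2^2+2\la_2+1}\;\geq\;\frac14,
\end{equation}
where the last step uses $\la_1\geq\la_2$. \qed

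\begin{remark}
The two terms in the numerator of \eqref{key} come from the curvature of $H$ and from the O'Neill term. The first is enough when the orbit is large, and the second when it is small. This is why their sum does not degenerate as $p$ approaches a fixed point.
\end{remark}

\subsection{Proof of Theorem B}\label{proofB}
Being compact, connected and non-abelian, $G$ has a root, and the corresponding subgroup $H$ is isomorphic to $SU(2)$ or $SO(3)$. It acts non-trivially on $M$. Averaging gives an $H$-invariant metric on $M$.

Let $\delta>0$. As $M$ is compact, a large constant multiple $g$ of this metric has $K\geq-\delta$. By Theorem A we have $n=\dim M\geq2$, and by Proposition \ref{algebra},
\[\Ein_k(\bar g)\geq\Bigl(\tfrac14\min\{2,\,2-k\}-(n-1)(n-k)\delta\Bigr)\bar g\]
on all of $M$. For any given $k<2$ the right-hand side is positive once $\delta$ is small enough. Letting $k\to2$ gives $\cEin(M)\geq2$, and letting $k\to-\infty$ gives $\cein(M)=-\infty$. \qed

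\section{Final remarks and an open question}

\subsection{Optimality of the constants}
For $M=H$ and $g=tQ$, the Cheeger metric is $\frac{t}{1+t}Q$. Its curvature tends to $\frac14$ as $t\to\infty$, so the constant in Theorem A is optimal. So is the constant in Theorem B, since $\cEin(S^2\times S^1)=2$ by \cite{Labbi}.

\subsection{A stronger curvature condition}
The metrics of Section \ref{proofB} have $\bar K\geq-\delta$ and $\Scal\geq\frac12-n(n-1)\delta$. For any $\varepsilon>0$ they therefore satisfy $\bar K>-\varepsilon\,\Scal$ when $\delta$ is small. This condition was studied in connection with surgery by Sung \cite{Sung} and Hoelzel \cite{Hoelzel}.

\subsection{Keeping the whole symmetry group}
The metrics of positive scalar curvature in \cite{CSS} are $G$-invariant, and the same can be arranged in Theorem B. Take $g$ to be $G$-invariant, let $H=[G,G]$, and let $Q$ be minus the Killing form of $H$. Then $\bar g$ is $G$-invariant, because the isometry $(p,x)\mapsto(\gamma p,\gamma x\gamma^{-1})$ of $M\times H$ covers the action of $\gamma\in G$.

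At a point not fixed by $H$, choose an orthonormal basis $(e_j)$ as before, with $\la_1\geq\la_2\geq\cdots$. Put
\[X_j=E_j-\la_jF_j,\qquad V_l=E_l+F_l,\qquad c_{jl}=Q([e_1,e_j],e_l).\]
For the triple $X_1,X_j,V_l$, the computation \eqref{omega} gives $\omega=c_{jl}(\la_l-\la_1-\la_j-\la_1\la_j)$. The $H$ factor contributes $\frac14\la_1^2\la_j^2\sum_lc_{jl}^2$ to $R^N(X_1,X_j)$. The $V_l$ are orthogonal at the point, so Bessel's inequality can replace Cauchy--Schwarz in Proposition \ref{killing}. Keeping only the terms with $l>j$ and applying \eqref{key} to each, we obtain
\[\bar K(\pi_*X_1,\pi_*X_j)+\delta\geq\tfrac14\sum_{l>j}c_{jl}^2\qquad(j\geq2,\ \la_j>0).\]
If $\la_j=0$ and $l>j$, then $[e_j,e_l]$ lies in the isotropy algebra, which is orthogonal to $e_1$, so $c_{jl}=0$. The right-hand sides thus add up to $\frac18|\mathrm{ad}\,e_1|^2=\frac18$. Hence $\Scal+n(n-1)\delta\geq\frac14$, at the fixed points too by continuity. The proofs of Proposition \ref{algebra} and Theorem B now apply with this constant in place of $\frac12$.

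\subsection{Groups of higher rank}
Labbi remarks in \cite{Labbi} that larger groups should give larger values of $\cEin(M)$, by analogy with the $p$-curvature results of \cite{Labbi-groups}. Our argument stops at $2$, since it bounds the Ricci curvature from above only through $r\leq s/2$. Can the planes of the previous subsection give such an improvement, again without a separate study of the singular orbits?

\begin{thebibliography}{99}

\bibitem{CSS} L. F. Cavenaghi, R. J. M. e Silva and L. D. Speran\c ca, \emph{Positive Ricci curvature through Cheeger deformations}, arXiv:1810.09725.

\bibitem{Cheeger} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.

\bibitem{Hoelzel} S. Hoelzel, \emph{Surgery stable curvature conditions}, Math. Ann. 365 (2016), 13--47.

\bibitem{Labbi-groups} M.-L. Labbi, \emph{Actions des groupes de Lie presque simples et positivit\'e de la $p$-courbure}, Ann. Fac. Sci. Toulouse Math. (6) 6 (1997), 263--276.

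\bibitem{Labbi} M. Labbi, \emph{On modified Einstein tensors and two smooth invariants of compact manifolds}, arXiv:2009.06038.

\bibitem{LY} H. B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. 49 (1974), 232--244.

\bibitem{ONeill} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. 13 (1966), 459--469.

\bibitem{Oppliger} S. Oppliger, \emph{Lawson--Yau Theorem on positive scalar curvature through Cheeger deformations}, Master's thesis, University of Fribourg, 2019.

\bibitem{Sung} C. Sung, \emph{Surgery, curvature, and minimal volume}, Ann. Global Anal. Geom. 26 (2004), 209--229.

\bibitem{Ziller} W. Ziller, \emph{On M. Mueter's Ph.D. Thesis on Cheeger deformations}, arXiv:0909.0161.

\end{thebibliography}
\end{document}
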